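# EXISTENCE AND REGULARITY OF $(\xi,\psi,K)$-SUPERPROCESSES WITHOUT ADMISSIBILITY

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct $(\xi,\psi,K)$-superprocesses for an arbitrary continuous additive functional $K$. The branching mechanism $\psi$ may be unbounded, non-local and supercritical. A process with finite first moments exists on the measures integrating a weight $\varrho$ if and only if the mean semigroup maps $\varrho$ below a multiple of itself. Under further conditions on the first moments we obtain a right version and a càdlàg version, without assuming that $\xi$ is a Hunt process. In particular, for local critical or subcritical branching over a càdlàg right process, a càdlàg right version on the finite measures always exists. The proof represents the superprocess as the optional projection of a single weighted particle.

## 1. Introduction

A $(\xi,\psi,K)$-superprocess $X=(X_t,P_{r,\mu})$ is a measure-valued Markov process built from a motion $\xi=(\xi_t,\Pi_{r,x})$, a branching mechanism $\psi$, and a continuous additive functional $K$ of $\xi$. Writing probabilities also for expectations, one has $P_{r,\mu}[e^{-\langle f,X_t\rangle}]=e^{-\langle v^r,\mu\rangle}$, where

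$$v(r,x)=\Pi_{r,x}\Big[f(\xi_t)-\int_r^t\psi^s(\xi_s,v^s)\,K(ds)\Big].\tag{1.1}$$

Dynkin's construction [Dy94] requires that $\psi$ has bounded coefficients and that $K$ is *admissible*: $\sup_x\Pi_{r,x}[K[r,t]]$ is finite and tends to zero as $[r,t]$ shrinks to a point.

Schied [Sc99] relaxed these requirements by means of functions $\varrho\ge0$ with

$$c_T^{-1}\varrho(x)\le\Pi_{r,x}[\varrho(\xi_t)]\le c_T\,\varrho(x),\qquad r\le t\le T.\tag{1.2}$$

For local critical or subcritical branching, he constructed $X$ on the measures integrating $\varrho$, provided that $K$ and $\psi$ satisfy weighted forms of Dynkin's conditions. When $\xi$ is a Hunt process, he also obtained a càdlàg right version.

Other extensions concern special mechanisms or special motions. Dawson, Fleischmann and Leduc [DFL98] treat finite variance branching when $K$ has bounded expectations. Klenke [Kl03] uses the Brownian snake to treat quadratic branching with a general, possibly discontinuous, additive functional. Engländer and Pinsky [EP99] and Chen and Engländer [CE17] construct superdiffusions with unbounded, locally Hölder coefficients. The general regularity theorems of Fitzsimmons [Fi88], Kuznetsov [Ku94], Leduc [Le00], [Le06] and Li [Li22] rest on uniform bounds for the branching. Recently Zhang and Zhou [ZZ26] obtained right and Hunt versions for non-local branching with infinite first moments, for $K(ds)=ds$ and under uniform bounds on the rates.

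Our first aim is to remove admissibility and all bounds on $\psi$, weighted or not, and to replace (1.2) by a one-sided condition that is necessary and sufficient. Our second aim is to prove regularity in this generality, and without the Hunt assumption. We keep the first moments finite and $K$ continuous, so our results do not contain those of [ZZ26] or the discontinuous case of [Kl03].

Several ingredients are borrowed. Negative definite functionals are used as in [Fi88] and [Dy94]. Our comparison lemma adapts the argument for backward stochastic equations with monotone generator; see [KR13]. The idea of lifting path properties from $\xi$ to $X$ appears in [Fi88] and [Sc99], and our use of Jensen's inequality for the Hunt property follows [Fi88]. The weighted particle is a spine in the spirit of [LPP95], built by piecing out [INW66]. Superprocesses appear as conditional laws in [KuR11], and the regularity of conditional laws goes back to [Yo77]. The step that appears to be new is to couple the spine with $X$ using first moments alone.

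Section 2 contains the results and examples, and Section 3 proves existence. We construct the spine in Section 4 and couple it with $X$ in Section 5. Section 6 completes the regularity proofs. General facts are collected in an appendix.

## 2. Statement of the main results

Let $E$ be a metrizable co-Souslin space, regarded as a co-analytic subset of a compact metric space $\bar E$. Let $\mathcal M$ be the set of finite measures on $E$. For a function $g$ on $\mathbb R_+\times E$ we write $g^s=g(s,\cdot)$.

The motion $\xi=(\xi_t,\mathcal F(I),\Pi_{r,x})$ is a Markov process in the sense of [Dy94], Chapter 2. We assume that it is *right*. By this we mean that its paths are right continuous and that, for bounded measurable $f$, the function $\Pi_{s,x}[f(\xi_t)]$ is measurable in $(s,x)$ and a.s. right continuous along $\xi$ for $s<t$. If $\xi$ is not càdlàg, we also assume that $E$ is Borel in $\bar E$. A *Hunt process* is a càdlàg, quasi-left continuous right process. Under $\Pi_{r,x}$, the usual augmentation of $(\mathcal F[r,s])$ is denoted by $(\mathcal F_s)$.

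The functional $K$ is any diffuse random measure on $\mathbb R_+$ that is finite on bounded sets and such that $K(I)$ is $\mathcal F(I)$-measurable for open intervals $I$. With $e(z)=e^{-z}-1+z$, the mechanism is

$$\begin{aligned}\psi^s(x,f)&=a^s(x)f(x)-\gamma^s(x,f)+\varphi^s(x,f),\\ \varphi^s(x,f)&=b^s(x)f(x)^2+\int e\big(uf(x)+\langle f,\nu\rangle\big)\,\ell^s(x,du,d\nu).\end{aligned}\tag{2.1}$$

Here $a$ is real and $b\ge0$, both measurable, $\gamma$ is a finite kernel to $E$, and $\ell$ is a kernel to $(\mathbb R_+\times\mathcal M)\setminus\{(0,0)\}$. We require only that, at each point $(s,x)$,

$$\int\nu\,\ell(du,d\nu)\le\gamma,\qquad q:=|a|+b+\int u\wedge u^2\,\ell(du,d\nu)<\infty.\tag{2.2}$$

This is the mechanism of [Li22] with its bounds removed. The branching is *local* if $\gamma=0$.

The measure $A(ds)=q^s(\xi_s)K(ds)$ may be infinite on bounded intervals. As for the hyperbolic catalyst of [FM97], particles are killed when this happens. Put

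$$\zeta_r=\inf\{s>r\mid A(r,s]=\infty\},\qquad m(r,s)=1_{\{s<\zeta_r\}}\exp\Big(-\int_r^sa^u(\xi_u)\,K(du)\Big).\tag{2.3}$$

By Lemma 7.1, $\Pi_{r,x}[\zeta_r>r]$ is $0$ or $1$. Let $E_r$ be the set where it is $1$. Mass placed outside $E_r$ at time $r$ will be lost at once.

We use (1.1) in its Feynman–Kac form

$$v(r,x)=\Pi_{r,x}\Big[m(r,t)f(\xi_t)+\int_r^tm(r,s)\,(\gamma^s-\varphi^s)(\xi_s,v^s)\,K(ds)\Big].\tag{2.4}$$

A *solution* is a measurable $v:[0,t]\times E\to[0,\infty)$ that satisfies (2.4), with each of the three terms on the right integrable. Define

$$\Gamma_tg(r,x)=\Pi_{r,x}\Big[\int_r^tm(r,s)\gamma^s(\xi_s,g^s)\,K(ds)\Big],\qquad S^r_tf(x)=\sum_{j\ge0}\Gamma_t^jw_0(r,x),$$

where $w_0(r,x)=\Pi_{r,x}[m(r,t)f(\xi_t)]$. Thus $S^\cdot_tf$ is the smallest $[0,\infty]$-valued $w$ with $w\ge w_0+\Gamma_tw$, and it satisfies equality.

A *weight* is any measurable $\varrho:\mathbb R_+\times E\to[0,\infty)$. Let $\mathcal M^\varrho_t$ be the set of measures that are carried by $\{\varrho^t>0\}$ and integrate $\varrho^t$. Let $\mathcal B^\varrho_t$ be the set of measurable $f$ with $0\le f\le C\varrho^t$ for some $C$. An *$\mathcal M^\varrho$-valued $(\xi,\psi,K)$-superprocess* is a Markov process with $X_t\in\mathcal M_t^\varrho$ such that, for each $t$ and $f\in\mathcal B_t^\varrho$, some solution $v$ of (2.4) vanishes on $\{\varrho=0\}$ and satisfies

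$$P_{r,\mu}\big[e^{-\langle f,X_t\rangle}\big]=e^{-\langle v^r,\mu\rangle},\qquad r\le t,\ \mu\in\mathcal M^\varrho_r.\tag{2.5}$$

**Theorem 2.1:** *An $\mathcal M^\varrho$-valued $(\xi,\psi,K)$-superprocess with $P_{r,\mu}[\langle\varrho^t,X_t\rangle]<\infty$ for all $r\le t$ and $\mu\in\mathcal M^\varrho_r$ exists if and only if there are finite constants $c(r,t)$ with*

$$S^r_t\varrho^t\le c(r,t)\,\varrho^r,\qquad r\le t.\tag{2.6}$$

*In that case (2.4) has a smallest solution $V^\cdot_tf$ for each $f\in\mathcal B_t^\varrho$. It is the only solution bounded by a multiple of $S^\cdot_t\varrho^t$, and the only solution at all if $\gamma=0$. These solutions define a superprocess $X$, and*

$$P_{r,\mu}[\langle f,X_t\rangle]=\langle S^r_tf,\mu\rangle .$$

We turn to regularity. A *test function* is a continuous $g$ on some $[0,T]\times E$ with $|g|\le C\varrho$. A path is *right continuous* if $t\mapsto\langle g^t,X_t\rangle$ is right continuous for all test functions. It is *càdlàg* if, in addition, there are $X_{t-}\in\mathcal M_t^\varrho$ such that $\langle g^s,X_s\rangle\to\langle g^t,X_{t-}\rangle$ as $s\uparrow t$ for all test functions. Quasi-left continuity is understood in the same way. If $\varrho$ does not depend on time, these properties imply their counterparts in the $\varrho$-weak topology of [Sc99].

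**Definition 2.2:** *We call $\varrho$ a* Lyapunov weight *if for every $T$ there is a measurable $h$ on $[0,T]\times E$, with $\varrho\le h\le c_T\varrho$, such that*

$$m(r,s)h(s,\xi_s)+\int_r^sm(r,u)\gamma^u(\xi_u,h^u)\,K(du),\qquad r\le s\le T,\tag{2.7}$$

*is a right continuous supermartingale under every $\Pi_{r,x}$. We call $\varrho$* regular *if, moreover, $\xi$ is càdlàg and $h$ can be chosen so that the following hold for all $(r,x)$.*

*(R1) The process $m(r,s)h(s,\xi_s)$, $r\le s\le T$, is of class (D).*

*(R2) $\Gamma_T^jh(r,x)\to0$ as $j\to\infty$.*

*(R3) With a constant $C_T$, a.s. $\varrho(s,\xi_{s-})\le C_T\liminf_{u\uparrow s}\varrho(u,\xi_u)$ for all $s\in(r,T]$. Also, a.s. on $\{r<\zeta_r\le T\}$, as $s\uparrow\zeta_r$ either $m(r,s)$ has a finite limit or $m(r,s)h(s,\xi_s)\to0$.*

Condition (R2) excludes an accumulation of non-local births along a line of descent. Condition (R3) holds whenever $\varrho$ is lower semicontinuous and $a$ is bounded below.

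**Theorem 2.3:** *Let $\varrho$ be a Lyapunov weight. Then (2.6) holds, and $X$ has a version with the following properties under every $P_{r,\mu}$.*

*(i) The paths are a.s. right continuous. For bounded measurable $F$, the process $s\mapsto P_{s,X_s}[F(X_t)]$ is a.s. right continuous on $[r,t)$. Thus $X$ is a right process, and in particular strong Markov.*

*(ii) If $\varrho$ is regular, the paths are a.s. càdlàg.*

*(iii) If $\varrho$ is regular, $\xi$ is a Hunt process, and $\zeta_r=\infty$ a.s. for all starting points, then $X$ is quasi-left continuous.*

In the setting of [Sc99], no assumption on $K$ and no bound on $\psi$ remains.

**Corollary 2.4:** *Suppose that $\gamma=0$, $a\ge0$, and that $\varrho$ satisfies (1.2), for instance $\varrho\equiv1$. Then there is a unique $\mathcal M^\varrho$-valued $(\xi,\psi,K)$-superprocess. For $f\in\mathcal B^\varrho_t$, its log-Laplace functional is the unique nonnegative solution of*

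$$v(r,x)=\Pi_{r,x}\Big[f(\xi_t)1_{\{t<\zeta_r\}}-\int_r^{t\wedge\zeta_r}\psi^s(\xi_s,v^s)\,K(ds)\Big].\tag{2.8}$$

*The process has a right version. This version is càdlàg if $\xi$ is càdlàg and $\varrho$ is lower semicontinuous, and also if $\xi$ is a Hunt process.*

We check in Section 6 that this contains Theorems 2.2 and 2.3 of [Sc99].

**Remark:** Suppose $c_T^{-1}\varrho^r\le S^r_t\varrho^t\le c_T\varrho^r$ for $r\le t\le T$. Then $h=c_TS^\cdot_T\varrho^T$ makes (2.7) a uniformly integrable martingale and satisfies (R1) and (R2). By Khas'minskii's lemma and Jensen's inequality, this applies to $\varrho\equiv1$ whenever $K$ is admissible and the coefficients are bounded.

**Examples: (i) A nowhere integrable catalyst.** Let $\xi$ be Brownian motion in $\mathbb R^d$, $d\ge2$. Let $K(ds)=ds$ and $\psi(x,f)=k(x)f(x)^{1+\beta}$ with $0<\beta\le1$. Take $k(x)=\sum_i\varepsilon_i|x-x_i|^{-d}$ with $\{x_i\}$ dense, and put $k=0$ where the series diverges.

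Points are polar. By the Borel–Cantelli lemma we can therefore choose $\varepsilon_i>0$ so that $\zeta_r=\infty$ a.s. for almost every starting point. Corollary 2.4 gives a càdlàg right superprocess, whose mean is the heat flow if $\mu$ is absolutely continuous. On the other hand, every $\varrho\not\equiv0$ satisfying (1.2) is locally bounded away from zero. Hence $\Pi_{r,x}\int_r^t(k\varrho^{1+\beta})(\xi_s)\,ds=\infty$ for all $x$ and $r<t$, and neither [Sc99] nor [DFL98] applies.

**(ii) Hyperbolic coefficients.** For $d=1$ and $k(x)=|x|^{-\sigma}$ with $\sigma\ge1$, the time $\zeta_r$ is the hitting time of $0$. Corollary 2.4 applies with $\varrho\equiv1$ for all such $\sigma$, whereas [Sc99] treats $\sigma\le1+\beta$.

One can also add the mass creation $a(x)=-\kappa x^{-2}$ with $0<\kappa\le1/8$. Let $\varrho=|x|^\alpha$ with $2\alpha=1+\sqrt{1-8\kappa}$. For $x\ne0$, the process $m(r,s)\varrho(\xi_s)/\varrho(x)$ is the density of a Bessel process of dimension $2\alpha+1\ge2$. It is a continuous martingale, so $\varrho$ is regular.

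**(iii) Limits of Theorem 2.3.** We do not claim that Definition 2.2 is necessary for regularity. However, neither the Lyapunov condition nor (R1) nor (R2) can be omitted. Take $E=\{0,1,\dots\}$ discrete and $\varphi=0$, so that $X$ is deterministic. Let $t_n=1-2^{-n}$. In the first two cases $\psi=0$.

* At time $2^{-n}$, $n\ge1$, a particle at $0$ or $n+1$ is sent to $n$ with probability $2^{-n}$, and to $0$ otherwise. For $\varrho(n)=2^n$, (2.6) holds with $c=2$. But if $X_0=\delta_0$, then $\langle\varrho,X_{0+}\rangle=2\ne\langle\varrho,X_0\rangle$.
* At time $t_n$, $n\ge1$, a particle at $n$ moves to $n+1$ or to $0$ with equal probabilities. Let $h=\varrho=2^n1_{\{n\ge1\}}$. Only (R1) fails. If $X_0=\delta_1$, then $X_{t_n}=2^{-n}\delta_{n+1}$, which has no limit.
* Let $\xi$ be constant, $K(ds)=ds$, $a^s(n)=n2^n1_{[t_{n-1},t_n)}(s)$ and $\gamma^s(n,\cdot)=a^s(n)\delta_{n+1}$. With $h=\varrho=1$, only (R2) fails. If $X_0=\delta_1$, then $X_{t_n}(\{n+1\})\ge\prod_{i\ge1}(1-e^{-i})>0$, so $X_{1-}$ does not exist.

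## 3. Proof of Theorem 2.1

Fix $t$ and write $\Gamma=\Gamma_t$. Under $\Pi_{r,x}$ we abbreviate $\zeta=\zeta_r$ and $m_s=m(r,s)$, and we omit the argument $(s,\xi_s)$ in integrals against $K$.

We have $m(r,u)=m(r,s)m(s,u)$. By Lemma 7.1, a solution $v$ therefore satisfies

$$m_\sigma v(\sigma,\xi_\sigma)=\Pi_{r,x}\Big[m_tf(\xi_t)+\int_\sigma^tm\,(\gamma-\varphi)(v)\,dK\,\Big|\,\mathcal F_\sigma\Big]\tag{3.1}$$

for all stopping times $\sigma\in[r,t]$. In particular $m_sv(s,\xi_s)$ is càdlàg, and $v(s,\xi_s)$ is bounded on compact subsets of $[r,t]\cap[r,\zeta)$. The same holds with $\varphi=0$ for $S^\cdot_tf$, if this function is finite.

The function $e$ is increasing with Lipschitz constant $1$, and $e(z)\le z\wedge z^2$. Hence

$$0\le\varphi(x,f)\le q(x)\big(f(x)+f(x)^2\big)+\gamma(x,f).\tag{3.2}$$

For $k\in\mathbb N$ put $u_k=u1_{\{u>1/k\}}$ and

$$\varphi_k(x,f)=2bk^2e\big(f(x)/k\big)+\int e\big(u_kf(x)+\langle f,\nu\rangle\big)\,\ell(du,d\nu).$$

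Then $\varphi_k$ increases to $\varphi_\infty:=\varphi$.

**Lemma 3.1:** *Let $k'\le k\le\infty$ and $f\le f'$. Suppose $v$ and $v'$ solve (2.4) for $(\varphi_k,f)$ and $(\varphi_{k'},f')$ respectively. If $\Gamma^jv\to0$ pointwise, then $v\le v'$.*

**Proof:** Let $d=(v-v')^+$. Consider a point where $v\ge v'$ and $\gamma(v+v')<\infty$. There (2.2) gives $\varphi_{k'}(v)-\varphi_{k'}(v')\ge-\gamma((v'-v)^+)$, and so

$$(\gamma-\varphi_k)(v)-(\gamma-\varphi_{k'})(v')\le\gamma(d).$$

Suppose $d(r,x)>0$. Let $\sigma$ be the first time at which $m_s(v-v')(s,\xi_s)\le0$. Then $\sigma\le t$, because $f\le f'$. By right continuity the inequality holds at $\sigma$, while $v>v'$ along the path before $\sigma$. Now (3.1) yields $d(r,x)\le\Gamma d(r,x)$. Thus $d\le\Gamma^jd\le\Gamma^jv\to0$. $\square$

Recall that a function $U$ on a cone is *negative definite* if $\sum\lambda_i\lambda_jU(f_i+f_j)\le0$ whenever $\sum\lambda_i=0$. This property is preserved by mixtures, by pointwise limits, and by $U\mapsto1-e^{-U}$.

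**Lemma 3.2:** *Assume (2.6). For each $f\in\mathcal B^\varrho_t$ there is a solution $v\le w:=S^\cdot_tf$, and $f\mapsto v(r,x)$ is negative definite.*

**Proof:** Since $w$ is finite, $\Gamma^jw=\sum_{i\ge j}\Gamma^iw_0\to0$.

*Localization.* Let $Z$ be the martingale closed by $m_tf(\xi_t)+\int_r^tm\gamma(w)\,dK$. Then $m_sw(s,\xi_s)\le Z_s$. Put

$$\sigma_i=t\wedge\inf\{s>r\mid A(r,s]+Z_s>i\}.$$

We have $A(r,\sigma_i]\le i$ and $\sigma_i\uparrow t\wedge\zeta$. On $\{t<\zeta\}$, $\sigma_i=t$ for large $i$. Before $\sigma_i$ we have $e^{-i}\le m\le e^i$ and $w\le ie^i$. By (3.2), $\int_r^{\sigma_i}m\varphi(w)\,dK$ is integrable.

Suppose now that $0\le v\le w$, that $v^t=w^t$, and that for all $r,x,i$,

$$v(r,x)=\Pi_{r,x}\Big[m_{\sigma_i}v(\sigma_i,\xi_{\sigma_i})+\int_r^{\sigma_i}m\,(\gamma-\varphi_k)(v)\,dK\Big].\tag{3.3}$$

We claim that $v$ solves (2.4) for $\varphi_k$. Indeed, by (3.1) for $w$,

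$$\Pi_{r,x}\big[m_{\sigma_i}v(\sigma_i,\xi_{\sigma_i});\,\sigma_i<t\big]\le\Pi_{r,x}\Big[m_tf(\xi_t)+\int_{\sigma_i}^tm\gamma(w)\,dK;\ \sigma_i<t\Big].$$

The right side tends to zero by dominated convergence, since $m$ vanishes from $\zeta$ on. The two integrals in (3.3) converge monotonically, and the claim follows.

*Finite $k$.* Write $(\gamma-\varphi_k)(x,g)=\Phi_k(x,g)-c_k(x)g(x)$, where $c_k=2bk+\int u_k\,d\ell\le2kq$ and

$$\Phi_k(x,g)=\Big(\gamma-\int\nu\,d\ell\Big)(g)+2bk^2\big(1-e^{-g(x)/k}\big)+\int\big(1-e^{-u_kg(x)-\langle g,\nu\rangle}\big)\,d\ell .$$

The map $\Phi_k$ is increasing, and $0\le\Phi_k(g)\le\gamma(g)+c_kg$. Let $m^k_s=m_s\exp(-\int_r^sc_k\,dK)$. Starting from $v^{(0)}=0$, define

$$v^{(j+1)}(r,x)=\Pi_{r,x}\Big[m^k_tf(\xi_t)+\int_r^tm^k\,\Phi_k(v^{(j)})\,dK\Big].\tag{3.4}$$

Apply Lemma 7.2 to $m_sw(s,\xi_s)$, with $c=-c_k$ and $\sigma=\sigma_i$. Fatou's lemma then gives

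$$w(r,x)\ge\Pi_{r,x}\Big[m^k_tf(\xi_t)+\int_r^tm^k\big(\gamma(w)+c_kw\big)\,dK\Big].$$

Hence $v^{(j)}$ increases to a fixed point $v_k\le w$ of (3.4). By induction on $j$, it is negative definite in $f$.

The analogue of (3.1) holds for $m^k_sv_k(s,\xi_s)$. Applying Lemma 7.2 to this process with $c=c_k$ gives (3.3) for $v_k$. So $v_k$ solves (2.4) for $\varphi_k$.

*The limit.* By Lemma 3.1, $v_k$ decreases to some $v$, which is again negative definite in $f$. Wherever $\gamma(w)<\infty$, dominated convergence gives $(\gamma-\varphi_k)(v_k)\to(\gamma-\varphi)(v)$. The integrands in (3.3) are dominated by $m(\gamma+\varphi)(w)$, and the first term by $Z_{\sigma_i}$. Thus (3.3) holds for $v$ with $k=\infty$, and $v$ is a solution. $\square$

The next lemma does not assume (2.6).

**Lemma 3.3:** *Suppose $v_n$ solves (2.4) with terminal value $f/n$, and $v_n\downarrow0$. Then $w':=\liminf nv_n\ge S^\cdot_tf$.*

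**Proof:** Let $d_n=bv_n+\int u(1-e^{-uv_n})\,d\ell$. Then $d_n\le q(1+v_1)$ and $d_n\to0$. Hence $\int_r^sd_n\,dK\to0$ whenever $s\le t$ and $s<\zeta$.

The inequality $e(y+z)\le y(1-e^{-y})+z(1-e^{-y-z})$ shows that

$$(\gamma-\varphi)(v_n)+d_nv_n\ge g_n:=\Big(\gamma-\int\nu\,d\ell\Big)(v_n)+\int\langle v_n,\nu\rangle e^{-uv_n(x)-\langle v_n,\nu\rangle}\,d\ell\ge0.$$

Use Lemma 7.2 with $c=-d_n$, stopping at $t\wedge\zeta$ or when $\int d_n\,dK$ exceeds $i$, whichever comes first. Letting $i\to\infty$ gives

$$nv_n(r,x)\ge\Pi_{r,x}\Big[e^{-\int_r^td_ndK}m_tf(\xi_t)+\int_r^te^{-\int_r^sd_ndK}\,m\,ng_n\,K(ds)\Big].$$

Wherever $\gamma(v_1)<\infty$ we have $\liminf ng_n\ge\gamma(w')$. By Fatou's lemma, $w'\ge w_0+\Gamma w'$. $\square$

**Proof of Theorem 2.1:** Suppose a superprocess with finite first moments exists. Let $v_n$ be the solution in (2.5) for $\varrho^t/n$. Taking $\mu=\delta_x$ shows that $v_n\downarrow0$. By Lemma 3.3, $S^r_t\varrho^t$ vanishes on $\{\varrho^r=0\}$. Fatou's lemma and Jensen's inequality also give

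$$\langle S^r_t\varrho^t,\mu\rangle\le\liminf n\langle v_n^r,\mu\rangle\le P_{r,\mu}[\langle\varrho^t,X_t\rangle]<\infty$$

for every $\mu\in\mathcal M^\varrho_r$. If $S^r_t\varrho^t(x_i)\ge2^i\varrho^r(x_i)>0$ along a sequence, this would fail for $\mu=\sum2^{-i}\delta_{x_i}/\varrho^r(x_i)$. So (2.6) holds.

Conversely, assume (2.6), and let $V^\cdot_tf$ be the solution of Lemma 3.2. Minimality and both uniqueness statements follow from Lemma 3.1. By (3.1), the restriction of $V^\cdot_tf$ to $[0,s]$ solves the equation with terminal value $V^s_tf\in\mathcal B^\varrho_s$ at time $s$. Lemma 3.1 thus gives $V^r_sV^s_t=V^r_t$.

For $\mu\in\mathcal M^\varrho_r$, the functional $f\mapsto\langle V^r_t(\varrho^tf),\mu\rangle$ on bounded Borel $f\ge0$ on $\bar E$ is negative definite. It is dominated by the finite measure $\lambda(f)=\langle S^r_t(\varrho^tf),\mu\rangle$. By (F4) of the appendix, it is the log-Laplace functional of a random measure with mean at most $\lambda$. This measure is a.s. carried by a $\sigma$-compact subset of $\{\varrho^t>0\}$, because $\lambda$ is. Dividing by $\varrho^t$ gives a law on $\mathcal M^\varrho_t$ that satisfies (2.5).

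These laws are measurable in $(r,\mu)$ by a monotone class argument. They are inner regular and satisfy the Chapman–Kolmogorov equation, so Kolmogorov's theorem yields $X$. Finally, $nV^r_t(f/n)\le S^r_tf$, and Lemma 3.3 shows that the left side converges to the right side. This gives the first moments. $\square$

Since $V^t_tf=1_{E_t}f$, the measure $X_t$ is a.s. carried by $E_t$ for each $t$.

## 4. Preliminary remarks on the spine

Let $\varrho$ be a Lyapunov weight. Fix $T\in\mathbb N$, a function $h$ as in Definition 2.2, a time $r<T$, and a nonzero $\mu\in\mathcal M^\varrho_r$ carried by $E_r$. Taking expectations in (2.7) and using the minimality of $S$, we get

$$S^s_th^t\le h^s,\qquad s\le t\le T.\tag{4.1}$$

In particular (2.6) holds.

We now represent $S$ by one particle $\eta$ with a weight $M$. Its non-local jumps are made so rare that they cannot accumulate, and $M$ corrects for this.

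Put $\theta(k)=(1+e^{-k})/2$ and $J_0=r$. Choose $y_0$ with law $\varrho^r\mu/\langle\varrho^r,\mu\rangle$, and let $z_0=\langle\varrho^r,\mu\rangle/\varrho^r(y_0)$. Given $(J_i,y_i,z_i)$ with $J_i<\infty$, run a copy $\xi^i$ of $\xi$ under $\Pi_{J_i,y_i}$, with functionals $K^i$ and $m^i$. Write $k_i(s)=K^i(J_i,s]$.

Given this copy, choose $J=J_{i+1}$ with survival function $\theta(k_i(s))$. If $J<\infty$, choose $y_{i+1}$ from the normalization of $\gamma^J(\xi^i_J,\cdot)$, or put $y_{i+1}=\xi^i_J$ if this measure is zero. Then set

$$z_{i+1}=\frac{z_i\,m^i(J_i,J)\,\gamma^J(\xi^i_J,E)}{|\theta'(k_i(J))|}.$$

Each piece is the last one with probability at least $1/2$, so there are finitely many pieces. For $J_i\le s<J_{i+1}$ and $s\le T$, define

$$\eta_s=\xi^i_s,\qquad M_s=\frac{z_i\,m^i(J_i,s)}{\theta(k_i(s))},\qquad N_s=M_sh(s,\eta_s).$$

Let $(W,Q)$ be the underlying probability space. Let $(\mathcal W_s)$ be the usual augmentation of the filtration that records the pieces, their clocks and the jump times up to $s$.

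Call a measurable function $g$ *good* if $|g|\le Ch$ and $u\mapsto m(s,u)g(u,\xi_u)$ is $\Pi_{s,x}$-a.s. right continuous on $[s,T]$ for all $(s,x)$. In that case $M_sg(s,\eta_s)$ is $Q$-a.s. right continuous. Examples are $fh$ with $f\in C(\bar E)$, the functions $(h-k)^+$, and, by (3.1), $1_{\{s<t\}}V^s_tf(x)$.

**Lemma 4.1:** *(i) For $f\ge0$ and $r\le s\le t\le T$,*

$$Q[M_rf(\eta_r)]=\langle f,\mu\rangle,\qquad Q[M_tf(\eta_t)\mid\mathcal W_s]=M_s\,S^s_tf(\eta_s).$$

*(ii) $N$ is a right continuous supermartingale. Under (R1) and (R2) it is of class (D).*

**Proof:** (i) The first identity is immediate. For the second, condition on $\mathcal W_s$ on the event $\{J_i\le s<J_{i+1}\}$. The piece $\xi^i$ continues under $\Pi_{s,\eta_s}$, and $J_{i+1}$ has survival function $\theta(k_i(\cdot))/\theta(k_i(s))$.

The factors $\theta$ and $\theta'$ cancel against those in $M$ and $z_{i+1}$. Hence paths without a jump in $(s,t]$ contribute $M_sw_0(s,\eta_s)$. Likewise, the next jump, weighted by $z_{i+1}$, has intensity $M_s\,m^i(s,u)\gamma^u(\xi^i_u,dy)K^i(du)$. By induction, paths with exactly $j$ jumps contribute $M_s\Gamma_t^jw_0(s,\eta_s)$. Sum over $j$.

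(ii) The first assertion follows from (i) and (4.1). Let $\rho_k=\inf\{s\mid N_s>k\}$. By (F3) it suffices to show that $Q[N_{\rho_k};\rho_k\le T]\to0$. The computation in (i) gives

$$Q[z_jh(J_j,y_j);\,J_j\le T]=\langle\Gamma_T^jh(r,\cdot),\mu\rangle\le\langle h^r,\mu\rangle.$$

By optional stopping, the middle term bounds $Q[N_{\rho_k};J_j\le\rho_k\le T]$ for all $k$. By (R2) it tends to zero as $j\to\infty$.

It remains to treat each event $\{J_i\le\rho_k<J_{i+1}\}$. On it, $\rho_k$ equals the first passage time $\rho'_k$ of $z_im^i(J_i,\cdot)h(\cdot,\xi^i)/\theta(k_i)$ above $k$. Given $(J_i,y_i,z_i)$, this is a stopping time for the $i$-th piece, and $\rho'_k>T$ for large $k$. Since $\theta\ge1/2$, the conditional contribution of the event is at most

$$2z_i\,\Pi_{J_i,y_i}\big[m(J_i,\rho'_k)h(\rho'_k,\xi_{\rho_k'});\ \rho'_k\le T\big].$$

This tends to zero by (R1), and it is bounded by $2z_ih(J_i,y_i)$. Dominated convergence finishes the proof. $\square$

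## 5. The projection argument

We keep the notation of Section 4. Let $D$ consist of $r$ and the dyadic numbers in $(r,T]$. In this section $(X_t)_{t\in D}$ is *any* $\mathcal M^\varrho$-valued process, with natural filtration $(\mathcal G^0_t)$, such that

$$P[X_r]=\mu,\qquad P[\langle f,X_t\rangle\mid\mathcal G^0_s]=\langle S^s_tf,X_s\rangle\quad\text{for }s<t,\ f\in\mathcal B_t^\varrho.\tag{5.1}$$

Neither the branching property nor the Markov property of $X$ is used.

Let $\mathbb M$ be the one-point compactification of the space of finite measures on $\bar E$. We realize $P$ on the compact metrizable space $\Omega=\mathbb M^D$, with coordinates $\omega_t=\varrho^tX_t$. Off a Borel set of full $P$-measure for $\omega_t$, we put $X_t=0$.

**Lemma 5.1:** *There is a probability $\tilde Q$ on $\Omega\times W$ with second marginal $Q$ and with the following property. For $t\in D$, bounded $\mathcal G^0_t$-measurable $F$, $f\in\mathcal B^\varrho_t$ and $Z\in L^1(Q)$,*

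$$\tilde Q[F\,M_tf(\eta_t)]=P[F\langle f,X_t\rangle],\tag{5.2}$$

$$\tilde Q[FZ]=\tilde Q\big[F\,Q[Z\mid\mathcal W_t]\big].\tag{5.3}$$

**Proof:** Let $D_n$ be finite sets that contain $r$ and increase to $D$. Write $D_n=\{t_0<t_1<\cdots\}$ and $\omega^k=(\omega_{t_0},\dots,\omega_{t_k})$. Under the finite measure $P(d\omega)\,\omega_{t_k}(dy)$, let $p_k(\omega^{k-1},y,\cdot)$ be the conditional law of $\omega_{t_k}$ given $(\omega^{k-1},y)$.

Given a point of $W$, choose $\omega_{t_0},\omega_{t_1},\dots$ successively from $p_k(\omega^{k-1},\eta_{t_k},\cdot)$, and set the other coordinates to zero. This defines a kernel $\kappa_n$ from $W$ to $\Omega$ and a joint law $\tilde Q_n$. The conditional law of $\omega^k$ depends only on $\eta_{t_0},\dots,\eta_{t_k}$. Hence (5.3) holds for $\tilde Q_n$ and $t\in D_n$.

We claim that

$$\tilde Q_n\big[M_{t_k}G(\omega^k,\eta_{t_k})\big]=P\big[\langle G(\omega^k,\cdot),X_{t_k}\rangle\big]$$

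for every $G\ge0$ that vanishes where $\varrho^{t_k}$ does. Let $\bar G(\omega^{k-1},y)$ be the integral of $G$ against $p_k$. Replacing $G$ by $\bar G$ changes neither side. For $k=0$, both sides then equal $\langle\bar G,\mu\rangle$. For $k>0$, we can next replace $(t_k,\bar G)$ by $(t_{k-1},S^{t_{k-1}}_{t_k}\bar G(\omega^{k-1},\cdot))$. On the left this follows from (5.3) and Lemma 4.1 (i), and on the right from (5.1). The claim follows by induction.

The kernels $\kappa_n$ lie in the unit ball of the dual of $L^1(Q;C(\Omega))$. Let $\kappa$ be a weak* cluster point. It is a Markov kernel, because $\Omega$ is compact and metrizable. Let $\tilde Q$ be the corresponding joint law.

If $F$ is a continuous function of finitely many coordinates, then (5.2) and (5.3) hold for $\tilde Q_n$ for all large $n$. Since $M_tf(\eta_t)$ and $Z$ are $Q$-integrable, both identities pass to $\tilde Q$. A monotone class argument extends them to all $F$. $\square$

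The first marginal of $\tilde Q$ need not be comparable with $P$, so we work with a mixture. Add a point $\partial$ to $W$, on which all spine weights vanish, and let

$$R=\tfrac12\big(\tilde Q+P\otimes\delta_\partial\big).$$

Let $(\mathcal G_t)_{r\le t\le T}$ be the usual $R$-augmentation of the filtration generated by the coordinates of $\Omega$. We write ${}^oG$ and ${}^pG$ for the optional and predictable projections onto this filtration.

The martingale $L={}^o1_\partial$ is càdlàg, and $\inf_tL_t>0$ holds $P$-a.s. With $L^0_s=R[1_\partial\mid\mathcal G_s^0]$, identity (5.2) reads

$$R[M_sf(\eta_s)\mid\mathcal G^0_s]=L^0_s\langle f,X_s\rangle,\qquad s\in D.\tag{5.4}$$

By (5.3) and right continuity, every right continuous $(\mathcal W_t)$-martingale remains a $\tilde Q$-martingale in the joint filtration $(\mathcal G_t\vee\mathcal W_t)_+$.

**Lemma 5.2:** *If $U\ge0$ is a right continuous $(\mathcal W_t)$-supermartingale, then ${}^oU$ is a càdlàg supermartingale. If $G$ is a right continuous measurable process on $W$ with $|G|\le CN$, then ${}^oG$ is right continuous.*

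**Proof:** By (F1), ${}^o(U\wedge k)$ is right continuous. The supermartingale inequality for it follows from (5.3), on approximating both times from the right in $D$. Let $k\to\infty$ and use (F2).

Next, ${}^o(CN\pm G)$ is the increasing limit of the right continuous processes ${}^o((CN\pm G)\wedge k)$. So both processes are lower semicontinuous from the right. Their sum $2C\,{}^oN$ is finite and right continuous, and hence so is each of them. $\square$

**Proposition 5.3:** *There is a $(\mathcal G_t)$-adapted $\mathcal M^\varrho$-valued process $(\bar X_t)_{r\le t<T}$ with the following properties under $P$.*

*(i) For good $g$, the process $\langle g^t,\bar X_t\rangle$ is a.s. right continuous. For each $t$, it is the limit in probability of $\langle g^s,X_s\rangle$ as $s\downarrow t$ in $D$.*

*(ii) The paths are a.s. right continuous.*

*(iii) If $\varrho$ is regular, the paths are a.s. càdlàg.*

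**Proof:** If $\xi$ is càdlàg, take compact sets $C_j\subset E$ for $\eta$ as in Lemma 7.3. Otherwise put $C_j=E$. In both cases $C_j$ is Borel in $\bar E$. Let $O_j$ be the event that $\eta$ stays in $C_j$, and put

$$M^j_t=1_{O_j}(M_t\wedge j)(1\wedge jN_t).$$

These processes are bounded and right continuous, and they increase to $M1_{\{N>0\}}$.

Apply (F1) to $M^jf(\eta)$, with $f$ in a countable dense $\mathbb Q$-subspace of $C(\bar E)$. The Riesz theorem then gives weakly right continuous processes $X^j$ of finite measures on $\bar E$, increasing in $j$, such that

$$L_t\langle g^t,X^j_t\rangle={}^o\big(M^jg(\cdot,\eta)\big)_t\tag{5.5}$$

for such functions $g=f$. By the monotone class theorem, (5.5) holds up to $P$-indistinguishability for every Borel $g\ge0$. In particular $X^j_t$ is carried by $C_j\cap\{\varrho^t>0\}$ for all $t$. So $X^j$ is also weakly right continuous as a measure on $E$.

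Put $\bar X=\sup_jX^j$. For $|g|\le Ch$ we obtain

$$L_t\langle g^t,\bar X_t\rangle={}^o\big(Mg(\cdot,\eta)\big)_t.\tag{5.6}$$

Taking $g=h$ shows that $\bar X_t\in\mathcal M_t^\varrho$ for all $t$.

(i) Right continuity follows from (5.6) and Lemma 5.2. As $s\downarrow t$ we have $N_s\to N_t$ a.s., and $Q[N_s]\le Q[N_t]$. So the convergence holds in $L^1$, and the same is then true for $M_sg(s,\eta_s)$. By backward martingale convergence, the left side of (5.4) with $f=g^s$ tends in $L^1$ to the right side of (5.6). Also $L^0_s\to L_t$. This proves (i).

On $\{L_t=0\}$ we have $L^0_s=0$ for all $s>t$ in $D$, so the same argument shows that ${}^oN_t=0$ there. By right continuity, ${}^oN$ vanishes on $\{L=0\}$ before $T$. Thus (5.6) holds there $R$-a.s. as well.

(ii) Let $g$ be a test function with $|g|\le\varrho$, and let $g_k=(-k)\vee g\wedge k$. Then $\langle g_k^t,X^j_t\rangle$ is right continuous, and

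$$\big|\langle g^t,\bar X_t\rangle-\langle g_k^t,X_t^j\rangle\big|\le\langle h^t,\bar X_t-X^j_t\rangle+\langle(h^t-k)^+,\bar X_t\rangle.$$

The right side does not involve $g$. By Lemma 5.2 it is a.s. right continuous for all integers $j$ and $k$. At every $t$ it tends to zero as $j,k\to\infty$. This proves (ii), with one null set for all $g$.

(iii) The process $N$ has left limits. The weight $M$ has finite left limits except possibly at the time at which it is killed, and in that case $N\to0$ there by (R3). It follows that $M^j$ is càdlàg and that $\sup_tN_t1_{\{M_t>j\}}\to0$.

Let $\Delta^j=(M-M^j)h(\cdot,\eta)$. On $O_j$ we have $\Delta^j\le N1_{\{M>j\}}+1/j$, so $\sup_t\Delta^j_t\to0$ a.s. By Lemma 4.1 and (F3), $N_t\le Q[Z\mid\mathcal W_t]$ for some integrable $Z$. Therefore

$$\Delta^j_t\le Q[(Z-k)^+\mid\mathcal W_t]+k\wedge\sup_s\Delta^j_s .$$

The projections of both terms are nonnegative supermartingales. Their means become small if we choose first $k$ and then $j$ large. The maximal inequality and monotonicity in $j$ give

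$$\sup_t\,\langle h^t,\bar X_t-X^j_t\rangle\longrightarrow0\qquad P\text{-a.s.}\tag{5.7}$$

By (F1), each $X^j$ is weakly càdlàg on the compact set $C_j$. Let $\bar X_{t-}$ be the restriction of $\sup_jX^j_{t-}$ to $\{\varrho^t>0\}$. Test functions are bounded on $[r,T]\times C_j$ and vanish on $\{\varrho=0\}$. So (5.7) shows that $\langle g^s,\bar X_s\rangle\to\langle g^t,\bar X_{t-}\rangle$ as $s\uparrow t$, for all test functions $g\ge0$ simultaneously.

It remains to show that $\bar X_{t-}$ integrates $\varrho^t$. By (F1) and the monotone class theorem, $L_-\langle g,X^j_-\rangle={}^p(M^j_-g(\cdot,\eta_-))$ for Borel $g\ge0$. Take $g=\varrho$ and use (R3) to get

$$L_-\langle\varrho,X^j_-\rangle\le C_T\,{}^p(N_-)=C_T\sup_k\big({}^o(N\wedge k)\big)_-\le C_T({}^oN)_-<\infty .$$

The bound does not depend on $j$, so $\bar X_{t-}\in\mathcal M^\varrho_t$. Splitting $g$ into its positive and negative parts completes the proof. $\square$

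**Lemma 5.4:** *Suppose that $\varrho$ is regular and that $\zeta_s=\infty$ a.s. for all starting points. Let $|g|\le Ch$ be such that $m(s,\cdot)g(\cdot,\xi)$ is càdlàg and quasi-left continuous up to time $t<T$ under every $\Pi_{s,x}$. Let $\tau_n\uparrow\tau\le t$ be $(\mathcal G_s)$-stopping times, and put $\mathcal H=\bigvee_n\mathcal G_{\tau_n}$. Then*

$$\langle g^{\tau_n},\bar X_{\tau_n}\rangle\longrightarrow P\big[\langle g^\tau,\bar X_\tau\rangle\mid\mathcal H\big]\qquad\text{in }P\text{-probability.}$$

**Proof:** Let $G=Mg(\cdot,\eta)$. A jump of $G$ occurs either at some $J_i$ or at a jump of $m^ig(\cdot,\xi^i)$ before $J_{i+1}$. The times $J_i$, $i\ge1$, have continuous compensators by construction. The other jump times have continuous compensators for the $i$-th piece, by quasi-left continuity. Martingales of that piece, stopped at $J_{i+1}$, are $(\mathcal W_s)$-martingales.

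All these compensators are unchanged in the joint filtration, so $G$ is quasi-left continuous there. It is also dominated by a uniformly integrable martingale. Hence $G_{\tau_n}\to G_\tau$ in $L^1(R)$.

By martingale convergence and (5.6),

$$L_{\tau_n}\langle g^{\tau_n},\bar X_{\tau_n}\rangle\to R[G_\tau\mid\mathcal H]=R\big[1_\partial\langle g^\tau,\bar X_\tau\rangle\mid\mathcal H\big],\qquad L_{\tau_n}\to R[1_\partial\mid\mathcal H].$$

The assertion is now Bayes' formula. $\square$

## 6. Proof of the regularity results

We first show that the superprocess is stochastically right continuous.

**Lemma 6.1:** *If $g\ge0$ is good and $t<T$, then $V^t_s(g^s)\to1_{E_t}g^t$ pointwise as $s\downarrow t$. The convergence is dominated by a multiple of $h^t$.*

**Proof:** Let $g\le Ch$ and $v=V^\cdot_s(g^s)$. Then $v\le Ch$ by (4.1), and $v^t=0$ outside $E_t$. Let $x\in E_t$ and work under $\Pi_{t,x}$.

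By (3.2) and (2.7), $B_u=\int_t^um(\gamma+\varphi)(Ch)\,dK$ is finite for $u<\zeta_t\wedge T$. Let $\rho>t$ be the minimum of $\zeta_t$, $T$ and the first time $B$ exceeds $1$. By (3.1),

$$\big|v(t,x)-\Pi_{t,x}[m_{s\wedge\rho}v(s\wedge\rho,\xi_{s\wedge\rho})]\big|\le\Pi_{t,x}[B_{s\wedge\rho}]\longrightarrow0 .$$

On $\{s\le\rho\}$ the variable in brackets equals $m_sg(s,\xi_s)$, so it tends to $g(t,x)$ a.s. It is dominated by $Cm_{s\wedge\rho}h(s\wedge\rho,\xi_{s\wedge\rho})$. This bound converges a.s. to $Ch(t,x)$ and has mean at most $Ch(t,x)$, so it converges in $L^1$. The lemma follows. $\square$

**Proof of Theorem 2.3:** Fix $P=P_{r,\mu}$ and $T$. We may assume that $\mu$ is nonzero and carried by $E_r$. Condition (5.1) holds by Theorem 2.1, so Proposition 5.3 applies.

Let $g\ge0$ be good. By Lemma 6.1, $P[e^{-\lambda\langle g^s,X_s\rangle}\mid X_t]\to e^{-\lambda\langle g^t,X_t\rangle}$ as $s\downarrow t$. Using $\lambda=1$ and $\lambda=2$, we see that $e^{-\langle g^s,X_s\rangle}\to e^{-\langle g^t,X_t\rangle}$ in $L^2$. Now let $g=fh$, with $f$ in a countable dense subset of $C(\bar E)^+$. Proposition 5.3 (i) gives $\bar X_t=X_t$ a.s. for each $t$.

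It follows that, a.s. for all $t$, the measure $h^t\bar X_t$ is the weak limit of $h^sX_s$ as $s\downarrow t$ through the dyadic numbers. This formula does not involve $(r,\mu)$. The versions for $T<T'$ are indistinguishable on $[r,T)$, because the function $h$ belonging to $T'$ is good for $T$. We thus obtain a single version on $[r,\infty)$, which we again call $X$. Its path properties in (i) and (ii) are those of Proposition 5.3.

For $f\in\mathcal B^\varrho_t$, the martingale

$$P_{s,X_s}\big[e^{-\langle f,X_t\rangle}\big]=e^{-\langle V^s_tf,X_s\rangle}\tag{6.1}$$

is right continuous on $[r,t)$, since $1_{\{s<t\}}V^s_tf$ is good. So it is the optional projection of $e^{-\langle f,X_t\rangle}$. By the monotone class theorem, $P_{s,X_s}[F(X_t)]$ is the optional projection of $F(X_t)$ on $[r,t)$ for every bounded measurable $F$. Hence it is right continuous. This proves (i) and (ii).

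For (iii), let $\tau_n\uparrow\tau$ be stopping times, without loss of generality bounded by a constant below $T$. After a change on a $P$-null set they are $(\mathcal G_s)$-stopping times. Let $\mathcal H=\bigvee_n\mathcal G_{\tau_n}$.

Lemma 5.4 applies to test functions, because $\xi$ is a Hunt process and $m$ is continuous. It also applies to $v=V^\cdot_tf$ up to time $t$. Indeed, let $\sigma_n\uparrow\sigma\le t$ be stopping times for $\xi$. By (3.1), $m_{\sigma_n}v(\sigma_n,\xi_{\sigma_n})$ converges to the conditional expectation of $m_\sigma v(\sigma,\xi_\sigma)$ given $\bigvee_n\mathcal F_{\sigma_n}$. That variable is already measurable for this $\sigma$-field, since $\xi_{\sigma_n}\to\xi_\sigma$.

Let $Y=\langle v^{\tau\wedge t},X_{\tau\wedge t}\rangle$ and $\mathcal H_t=\bigvee_n\mathcal G_{\tau_n\wedge t}$. Comparing Lemma 5.4 with the limit of the martingale (6.1) along $\tau_n\wedge t$ gives

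$$P[e^{-Y}\mid\mathcal H_t]=e^{-P[Y\mid\mathcal H_t]}.$$

By strict convexity, $Y$ is $\mathcal H_t$-measurable, and so $\mathcal H$-measurable. Take terminal values $fh^t$ with $f\in C(\bar E)^+$, and let $t\downarrow\tau$ through the rationals. Lemma 6.1 shows that $X_\tau$ is $\mathcal H$-measurable. By Lemma 5.4 and (ii), we conclude that $\langle g^{\tau_n},X_{\tau_n}\rangle\to\langle g^\tau,X_\tau\rangle$ a.s. for each test function $g$.

One null set suffices for all $g$. By the Lindelöf property there are countably many test functions $g_i\ge0$ whose positivity sets cover those of all test functions. On $\{\tau_n<\tau\text{ for all }n\}$, the products of the $g_i$ with a countable dense subset of $C(\bar E)$ show that $X_{\tau-}$ and $X_\tau$ agree on $\bigcup_i\{g_i^\tau>0\}$. $\square$

**Proof of Corollary 2.4:** Let $h(s,x)=c_T\Pi_{s,x}[\varrho(\xi_T)]$. Then $\varrho\le h\le c_T^2\varrho$, and $h(s,\xi_s)$ is a càdlàg uniformly integrable martingale. Since $m$ decreases, $\varrho$ is a Lyapunov weight, and (R1), (R2) and the second part of (R3) hold.

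The first part of (R3) is clear for lower semicontinuous $\varrho$. If $\xi$ is a Hunt process, then $\xi_\tau=\xi_{\tau-}$ at every predictable time $\tau\in(r,T]$. Therefore

$$h(\cdot,\xi)_{\tau-}=\Pi_{r,x}[h(\tau,\xi_\tau)\mid\mathcal F_{\tau-}]=h(\tau,\xi_{\tau-})\ge\varrho(\xi_{\tau-}).$$

The predictable section theorem gives (R3) with $C_T=c_T^2$.

It remains to show that (2.4) and (2.8) are equivalent. Put

$$u=\Pi_{r,x}[f(\xi_t);t<\zeta],\qquad Ug=\Pi_{r,x}\int_r^{t\wedge\zeta}g\,dK,\qquad U_ag=\Pi_{r,x}\int_r^tmg\,dK.$$

The function $u$ is finite. Lemma 7.1 and Fubini's theorem give, for $g\ge0$,

$$u=w_0+U(aw_0)=w_0+U_a(au),\qquad Ug=U_ag+U(aU_ag)=U_ag+U_a(aUg).$$

The first form of each identity turns $v=w_0-U_a\varphi(v)$ into $v=u-U(av+\varphi(v))$. The second form gives the converse. All terms involved are finite, being bounded by $u$. $\square$

Finally, suppose that the hypotheses of [Sc99], Theorem 2.2, hold. We may set $\psi=0$ on $\{\varrho=0\}$. Then $q\le C(\varrho^{-1}+\varrho^{-2})$ on $\{\varrho>0\}$, locally uniformly in time. Let $\tau$ be the hitting time of $\{\varrho=0\}$. The martingale $h(s,\xi_s)$ is bounded away from zero on compact subintervals of $[r,\tau)$, and it vanishes from $\tau$ on. Hence $\zeta_r\ge\tau$, and for $f\in\mathcal B^\varrho_t$ equation (2.8) is the equation of [Sc99].

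## 7. Appendix: Right processes and projections

We use four published results. The first three hold for filtrations satisfying the usual conditions.

**(F1)** The optional projection of a bounded measurable right continuous process $G$ is right continuous. If $G$ is càdlàg, so is ${}^oG$, and $({}^oG)_-={}^p(G_-)$. See [DM], VI.47–50.

**(F2)** An increasing limit of nonnegative right continuous supermartingales with bounded means is a càdlàg supermartingale. See [DM], VI.18.

**(F3)** A nonnegative right continuous supermartingale $N$ on $[r,T]$ is of class (D) if and only if the expectation of $N_{\rho_k}1_{\{\rho_k\le T\}}$ tends to zero, where $\rho_k=\inf\{s\mid N_s>k\}$. See [DM], VI.25. By the Doob–Meyer decomposition, $N$ is then dominated by a uniformly integrable martingale.

**(F4)** Let $U\ge0$ be negative definite on the bounded nonnegative Borel functions on $\bar E$, with $U(f_n)\to0$ whenever $f_n\downarrow0$. Then $e^{-U}$ is the Laplace functional of a random finite measure on $\bar E$, unique in law. See [Fi88], Corollary A.6.

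The following form of the strong Markov property is standard. Let $\vartheta_s=(\xi_{s\vee u},K(s,s\vee u])_{u\ge0}$.

**Lemma 7.1:** *For measurable $\Phi\ge0$, the function $G(s,x)=\Pi_{s,x}[\Phi(s,\vartheta_s)]$ is measurable. Under $\Pi_{r,x}$, the process $G(s,\xi_s)$ is the optional projection of $\Phi(s,\vartheta_s)$.*

**Proof:** By the monotone class theorem, we may take $\Phi$ to be a bounded continuous function of $s$ and finitely many coordinates. Then $Z_s=\Phi(s,\vartheta_s)$ is right continuous and $\mathcal F[s,\infty)$-measurable. It is therefore a limit of step processes $\sum_i1_{[t_{i-1},t_i)}(s)Z_{t_i}$. For $s<t_i$ we have $\Pi_{s,x}[Z_{t_i}]=\Pi_{s,x}[f(\xi_{t_i})]$ with $f(y)=\Pi_{t_i,y}[Z_{t_i}]$. This is measurable in $(s,x)$. Along $\xi$ it is a right continuous version of the martingale closed by $Z_{t_i}$. $\square$

**Lemma 7.2:** *Suppose that $Z_s=Y_s+\int_r^s\beta\,dK$ is a uniformly integrable càdlàg martingale on $[r,t]$, and that $\int_r^t|\beta|\,dK$ is integrable. Let $c$ be optional, and let $\sigma\le t$ be a stopping time such that $\int_r^\sigma|c|\,dK$ is bounded. Put $C_s=\exp\int_r^sc\,dK$. Then*

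$$\Pi_{r,x}[Y_r]=\Pi_{r,x}\Big[C_\sigma Y_\sigma+\int_r^\sigma C(\beta-cY)\,dK\Big].$$

**Proof:** We have $d(CY)=C\,dZ-C(\beta-cY)\,dK$. The integral $\int_r^\sigma C\,dZ=C_\sigma Z_\sigma-Z_r-\int_r^\sigma Z\,dC$ has mean zero, because $C$ is continuous and its total variation on $[r,\sigma]$ is bounded. $\square$

**Lemma 7.3:** *For a càdlàg process $(\eta_t)_{r\le t\le T}$ in $E$, there are increasing compact sets $C_j\subset E$ such that $\eta$ stays in $C_j$ with probability tending to one.*

**Proof:** The closure of the range of $\eta$ is a random element of the compact space of closed subsets of $\bar E$. The closed sets contained in $E$ form a co-analytic, hence universally measurable, subset of this space, and it carries the law. By inner regularity, the law is carried up to any $\varepsilon>0$ by a compact family of such sets. The union of that family is a compact subset of $E$. $\square$
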